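# Minimal cell decompositions of spherical space forms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A finite group is *periodic* if it has periodic cohomology, or equivalently if all its abelian subgroups are cyclic. Let $G\neq1$ be periodic and put $\Lambda=\mathbb ZG$.

An *$\ell$-period* ($\ell\ge2$) is a complex of finitely generated free $\Lambda$-modules in degrees $0,\dots,\ell-1$ whose homology is the trivial module $\mathbb Z$ in degrees $0$ and $\ell-1$, and zero elsewhere. Periods exist by Swan [S1], and $\ell$ is even by the Hopf trace formula. The least possible $\ell$ is the *free period* $d$ of $G$. It equals $2$ exactly when $G$ is cyclic. Put
$$\kappa_j=\begin{cases}1&\text{if } j\equiv0\text{ or }-1\pmod d,\\ 2&\text{otherwise.}\end{cases}$$

### Known results

For the tetrahedral groups $G=P'_{8\cdot3^s}$, Chirivì and Spreafico [CS] decompose $S^{4k-1}/G$ with cell numbers $1,4,4,1,\dots$. They reduce the chain complex algebraically to a periodic resolution of ranks $1,2,2,1,\dots$ and prove these ranks minimal. Chirivì, Garnier and Spreafico [CGS] completed the construction of such decompositions for groups acting freely on $S^3$. The remaining space form groups, whose periods are unbounded, are left for future work in [CS].

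Minimal ranks of resolutions are governed by Swan's theory [S3]; see also [AH]. That theory does not produce cell structures, because a 2-skeleton requires a group presentation. Indeed, a relation module can need fewer generators than the presentation needs relators [BBMN].

Presentations with equally many generators and relators (*balanced* presentations) were known for several families of periodic groups. These include the metacyclic ones [Be, Wm], spherical 3-manifold groups, $SL_2(p)$ [CR], and some of Milnor's 4-periodic groups [Ne, Ni]. Nicholson [Ni] left their existence open even for groups of period 4, noting that a negative answer would give a finite-group counterexample to Wall's D2 problem.

### New results

Call $G$ *exceptional* if $d=4$ but $G$ has no free linear action on $S^3$.

**Theorem 1.** *Let $G\ne1$ act freely and linearly on $S^n$, with $n\geq3$ odd, and let $M=S^n/G$.*

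*(a) Every finite CW complex homotopy equivalent to $M$ has at least $\kappa_j$ cells of dimension $j$, for $0\le j\le n$.*

*(b) If $G$ is not exceptional, then $M$ has a Morse function with exactly $\kappa_j$ critical points of index $j$, for $0\le j\le n$. Hence the least number of critical points of a Morse function on $M$ is*
$$2(n+1)\Big(1-\frac1d\Big).$$

*(c) If $G$ is exceptional, then $M$ has a Morse function with two critical points of each index in $\{3,4,n-4,n-3\}$ and $\kappa_j$ of every other index $j$.*

The descending discs of a suitable Morse–Smale flow form a CW decomposition [Qi]. So every free linear action on a sphere has an equivariant cell decomposition with **at most two orbits of cells in each dimension**. (In even dimensions the quotient is $S^n$ or $\mathbb RP^n$.) For example, $S^{6k-1}/(C_7\rtimes C_9)$ needs exactly $10k$ cells.

For groups acting freely on $S^3$, part (b) follows easily from Heegaard splittings. The substance lies in the other groups, and the main ingredient is the following.

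**Theorem 2.** *Let $G$ be a periodic group with no composition factor $PSL_2(p)$ for a prime $p\ge7$. Then $G$ has a presentation with two generators and two relators.*

This covers all solvable periodic groups. It covers all spherical space form groups, by Zassenhaus's theorem [Wo, Ch. 6]. It also covers all groups with 4-periodic cohomology, since $SL_2(p)$ has period $\operatorname{lcm}(4,p-1)$, and so settles Nicholson's question.

By [Ni, Corollary B], a 4-periodic group with a balanced presentation has the D2 property provided $\mathbb RG$ has at most two simple factors $\mathbb H$. The hypothesis on presentations can now be dropped. This adds the groups $Q(16;m,n)\times C_k$ with $m>n>1$, which were missing in [Ni].

As a by-product, the minimal resolution theorem of [CS] extends to all these groups.

**Theorem 3.** *For $G\ne1$ as in Theorem 2, $\mathbb Z$ has a $d$-periodic free resolution of ranks $\kappa_j$. No free resolution has smaller rank in any degree.*

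**Limits of the results.** For exceptional groups, Theorem 1 determines the minimal number of critical points only to within $4$. These groups lie in Milnor's families $Q(8a,b,c)\times C_k$ and $P''_{48r}\times C_k$ [M1]. Also, unlike [CS], we do not give closed formulas for the higher boundary maps.

## 2. Two generators and two relators

We write $[x,y]=xyx^{-1}y^{-1}$.

### 2.1. Cyclic extensions of 3-manifold groups

The idea is to use the surface relation of a Heegaard splitting to obtain one conjugation relation for free. The first relator in (2) below is modelled on the metacyclic presentations of [Be, Wm].

**Proposition 4.** *Let $G$ be periodic, and let $U$ be a cyclic normal subgroup such that $Q=G/U$ acts freely and linearly on $S^3$. Suppose some $\omega\in Q^{ab}$ fixes no nontrivial element of $U$, and that $Q^{ab}/\langle\omega\rangle$ is cyclic. Then $G$ has a presentation with two generators and two relators.*

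*Proof.* Let $m=|U|$ and $N=|Q^{ab}|$, and let $\chi:Q^{ab}\to(\mathbb Z/m)^\times$ describe the action on $U$. Both $\chi(\omega)$ and $\chi(\omega)-1$ are units, so $m$ is odd and $U\le G'$. A prime whose Sylow subgroups are cyclic divides at most one of $|G'|$ and $|G:G'|$ [Is, 5.17]. Hence $\gcd(m,N)=1$.

*Step 1: the surface relation.* The manifold $S^3/Q$ is Seifert fibred over $S^2$ with at most three exceptional fibres. It therefore has a genus two Heegaard splitting $H_1\cup H_2$ [BZ].

The element $\omega$ is the image of a primitive vector under the surjection $\mathbb Z^2=H_1(H_2;\mathbb Z)\to Q^{ab}$. Indeed, since $Q^{ab}/\langle\omega\rangle$ is cyclic, there is no prime $p$ for which all preimages of $\omega$ lie in $p\mathbb Z^2$. So some preimage $(\alpha,\beta)$ has $\gcd(\alpha,\beta,N)=1$, and such a vector is congruent modulo $N$ to a primitive one.

Choose standard generators $g,r,w,s$ of the surface group such that $r,s$ are meridians of $H_2$. Homeomorphisms of $H_2$ realize all of $GL_2(\mathbb Z)$ on homology, so we may assume that $w$ maps to $\omega$. Use the same letters for the images in $F=\pi_1H_1=F(x,y)$. Then
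$$F=\langle g,r,w,s\rangle,\qquad [g,r]=[w,s],\qquad Q=F/\langle\!\langle r,s\rangle\!\rangle.\tag{1}$$

*Step 2: the map $F\to Q$ has a lift $f:F\to G$ such that $f(r)$ generates $U$.* For a prime $p\mid m$ there are $p^2$ lifts to $G/U^p$. If a lift kills $r$, then by (1) the image of $s$ in $U/U^p$ is fixed by $\omega$, hence trivial. Such a lift comes from a splitting of $G/U^p\to Q$.

If $p$ divides $|Q|$ there is no splitting, because the Sylow $p$-subgroups of $G/U^p$ are cyclic. Otherwise $H^1(Q;U/U^p)=0$, and there are at most $p$ splittings. So some lift does not kill $r$. The Chinese remainder theorem combines these lifts into the required $f$, which is surjective.

*Step 3: the presentation.* Choose $i\ge1$ with $i(\chi(w)-1)\equiv1\pmod m$, and put $\Delta=(i+1)^N-i^N$. Choose $c\geq1$ with
$$c\equiv\chi(g)\pmod m,\qquad \gcd(c^N-1,\Delta)\mid m.$$
This can be done prime by prime. If $p\mid\Delta$ and $p\nmid m$, take $c\equiv0\pmod p$. If $p^k\,\|\,m$ with $k\ge 1$, then $p\nmid N$, so at most one lift of $\chi(g)$ from $\mathbb Z/p^k$ to $\mathbb Z/p^{k+1}$ is an $N$-th root of unity. Take a different lift.

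Define
$$\widehat G=\langle x,y\mid wr^iw^{-1}=r^{i+1},\ \ s=r^{i(c-1)}\rangle.\tag{2}$$
Write $f(s)=f(r)^\sigma$. By (1), $\chi(g)-1\equiv(\chi(w)-1)\sigma$, so $\sigma\equiv i(c-1)\pmod m$. Also $i\chi(w)\equiv i+1$. Thus $f$ induces a surjection $\widehat G\to G$.

*Step 4: $|\widehat G|\le|G|$.* In $\widehat G$ we have $[w,s]=r^{c-1}$, so (1) gives
$$grg^{-1}=r^c.$$
The group $\widehat G$ is generated by $r,g,w$. Its abelianization is $Q^{ab}$, since $r=[w,r^i]$ and $\widehat G/\langle\!\langle r\rangle\!\rangle=Q$.

Suppose $r$ has infinite order. Then every $z\in\widehat G$ satisfies $zr^\alpha z^{-1}=r^\beta$ for some nonzero $\alpha,\beta$, and $z\mapsto\beta/\alpha$ is a homomorphism $\widehat G\to\mathbb Q^\times$. It sends $w$ to $(i+1)/i$, contradicting the finiteness of $Q^{ab}$.

So $r$ has finite order $m'$. Since $r^i$ and $r^{i+1}$ are conjugate, $m'$ is prime to $i(i+1)$. Hence $w$ and $g$ normalize $\langle r\rangle$, and $\widehat G/\langle r\rangle=Q$. The action on $\langle r\rangle$ factors through $Q^{ab}$, so $m'$ divides both $\Delta$ and $c^N-1$. Therefore $m'\mid m$. ∎

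### 2.2. Solvable groups

Say that a group has *type I* if it has the form
$$H=\langle A,B\mid A^m=B^t=1,\ BAB^{-1}=A^\rho\rangle,\qquad \gcd(m,t(\rho-1))=1,\quad\rho^t\equiv1\ (\mathrm{mod}\ m).$$
These are exactly the groups all of whose Sylow subgroups are cyclic. Note that $m$ is odd.

By Zassenhaus [Wo, 6.1.11], a solvable periodic group $G$ is one of the following, with $\langle A\rangle$ normal in each case.

- **I.** $G=H$.
- **II.** $G=\langle H,R\rangle$ has order $2mt$, with $4\mid t$, $R^2=B^{t/2}$ and $RBR^{-1}=B^k$. Here $k^2\equiv1\pmod t$, and $k\equiv-1$ modulo the 2-part of $t$.
- **III.** $G=Q_8\rtimes H$, where $t$ is odd, $A$ centralizes $Q_8$, and $B$ acts on $Q_8$ with order 3.
- **IV.** $G=\langle Q_8\rtimes H,R\rangle$ contains a group of type III with index 2. Here $\langle Q_8,R\rangle\cong Q_{16}$, $R^2$ is the involution of $Q_8$, and $RBR^{-1}=B^k$ with $k^2\equiv1\pmod t$ and $k\equiv-1\pmod3$.

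In cases I–III take $U=\langle A\rangle$ and $\omega=B$. The quotient $Q$ is cyclic, or is the product of a binary dihedral group or of $P'_{8\cdot3^s}$ with a cyclic group of coprime order. All these groups act freely and linearly on $S^3$ [M1], and $Q^{ab}/\langle B\rangle$ has order at most 2.

In case IV write $B=B_+B_-$, where the factors are powers of $B$ of coprime orders and $RB_\pm R^{-1}=B_\pm^{\pm1}$. The element $B_-$ lies in $G'$, so it centralizes $A$. Also $B^3$ centralizes $Q_8$. Thus $U=\langle A,B_-^3\rangle$ is cyclic and normal. The quotient $Q$ is the product of the binary octahedral group with $\langle B_+\rangle$, whose order is prime to 6. It acts freely and linearly on $S^3$ and has cyclic abelianization.

Take $\omega=B_+R$. It inverts $B_-^3$, and its square acts on $\langle A\rangle$ as $B^2$ does. Since $t$ is odd, $\omega$ fixes no nontrivial element of $U$.

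So Proposition 4 applies in all four cases.

### 2.3. Nonsolvable groups

By Suzuki [Su], a nonsolvable $G$ as in Theorem 2 has a subgroup $H\times L$ of index at most 2, where $L=SL_2(5)$ and $H$ has type I and order prime to 30.

Then $G/L$ has type I, say $G/L=C_m\rtimes C_N$, with $\gcd(m,30)=1$ and $3\nmid N$. The subgroup $C_m$ lifts to a normal subgroup $\langle u\rangle$ of $G$ contained in $H$. A generator of $C_N$ acts on it by $u\mapsto u^\rho$, with $\gcd(\rho-1,m)=1$.

*Choice of generators.* A Sylow subgroup $C_3$ of $L$ is inverted in $L$, so the Frattini argument gives $G=L\cdot C_G(C_3)$. Lift the generator of $C_N$ to $X\in C_G(C_3)$. Then $X^N\in C_L(C_3)\cong C_6$. After multiplying $X$ by an element of $C_3$, we may assume that $X^N$ has order 6 or 3.

- If the order is 6, put $b_0=X^N$ and $e=\pm m$.
- If the order is 3, put $b_0=-X^N$ and $e=\pm2m$.

Choose the sign so that $e=3k+1$ for an integer $k$. In both cases $b_0^3=-1$ and $b_0^e=X^N$. Choose $a_0\in L$ with $a_0^2=-1$ and $(a_0b_0)^5=\pm1$. Then $a_0,b_0$ generate $L$. The elements
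$$\bar a=u^3a_0,\qquad\bar b=u^2b_0$$
generate $\langle u\rangle\times L$ and satisfy $\bar a^2=\bar b^3$ and $\bar b=X^N\bar a^{-2k}$.

*The presentation.* Choose an odd $i$ with $3i(\rho-1)\equiv1\pmod m$. Each of $X\bar a^iX^{-1}$ and $\bar a^{i-8}(\bar a\bar b)^5$ is the product of $u^{3i+1}$ with an element of order 4 of $L$. All elements of order 4 in $L$ are conjugate. Hence, for a suitable word $v$ in $a,b$, the group
$$\widehat G=\langle x,a\mid a^2=b^3,\ \ xa^ix^{-1}=v\,a^{i-8}(ab)^5v^{-1}\rangle,\qquad b:=x^Na^{-2k},$$
maps onto $G$ by $x\mapsto X$, $a\mapsto\bar a$. We show that $|\widehat G|\le120mN=|G|$.

Let $K=\langle a,b\rangle$ and $h=a^2=b^3$. Then $x^N=bh^k=b^e$. Since $\gcd(i,e)=1$, the subgroup $\langle x^N,a^i\rangle$ contains $h$, and so equals $K$. Thus $xKx^{-1}\le K$. Equality holds because $x^N\in K$. So $K$ is normal of index at most $N$.

The centre $Z$ of $K$ is therefore normal in $\widehat G$, and contains $h$ and $xh^ix^{-1}$. Put $c=(ab)^5$. Squaring the second relation gives
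$$a^2=b^3=(ac)^2=1\quad\text{in }K/Z.$$
In this quotient $a$ inverts $c$ and $ab$ centralizes $c$, so $b$ inverts $c$. Since $b^3=1$, we get $c^2=1$, and $c$ is central in $K/Z$.

Now $K/\langle Z,c\rangle$ is a quotient of $\langle a,b\mid a^2,b^3,(ab)^5\rangle=A_5$. The map $y\mapsto[c,y]$ is a homomorphism from this perfect group to $Z$, hence trivial. So $c\in Z$. Consequently $K'$ is a perfect central extension of a quotient of $A_5$, and $|K'|\le120$.

Finally, $K/K'$ is cyclic, generated by an element $z$ with $a=3z$ and $b=2z$ in additive notation. Let $x$ act on it as multiplication by $\tau$. The second relation gives $3i(\tau-1)z=z$, so $\tau-1$ is invertible. Since $x$ fixes $b^e$, we get $2ez=0$. The order of $z$ is odd, because $\tau$ and $\tau-1$ are both invertible. It therefore divides $m$.

Thus $|\widehat G|\le120mN$, and Theorem 2 is proved. ∎

## 3. Periods and the lower bound

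From now on, complexes consist of finitely generated based free $\Lambda$-modules in nonnegative degrees. We write $C\sim C'$ if there is a chain equivalence with zero Whitehead torsion [M3]. An *elementary* complex is a sum of complexes $\Lambda\xrightarrow{1}\Lambda$. Put
$$c_j=\operatorname{rank}C_j,\qquad \mu_j=c_j-c_{j-1}+\dots\pm c_0,\qquad\mu_{-1}=0,$$
so that $c_j=\mu_j+\mu_{j-1}$.

The first lemma is the algebraic form of Whitehead's cell trading.

**Lemma 5.** *Let $A$ lie in degrees $\le k$. Let $A\to C$ induce isomorphisms on $H_j$ for $j<k$ and a surjection on $H_k$. Then $C\sim C'$ for some $C'$ with $C'_{\le k}=A$ and $C'_{\ge k+3}=C_{\ge k+3}$.*

*Proof.* The mapping cylinder $E\sim C$ contains $A$ and agrees with $C$ in degrees $\ge k+2$. The quotient $E/A$ is exact in degrees $\le k$.

Suppose that the lowest nonzero term $L$ of $E/A$ has degree $j\le k$. The differential of $E/A$ onto $L$ has a section $\sigma$. Add the elementary complex $L\to L$ in degrees $j+2,j+1$, and replace each new basis vector $e$ of degree $j+1$ by $e+\sigma e$. Divide by the subcomplex spanned by these vectors and their boundaries. This is a simple equivalence that preserves $A$ and removes $L$. Repeat. ∎

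Two periods can be *spliced* by identifying the top homology of the first with $H_0$ of the second. By additivity of torsion, replacing the two pieces by simply equivalent periods gives a simply equivalent splice.

Let $C$ be an $\ell$-period and $A$ an $\ell'$-period with $\ell'<\ell$. Apply Lemma 5, with $k=\ell'-1$, to a chain map $A\to C$ inducing an isomorphism on $H_0$. Since $\ell'\le\ell-2$, the homology sequence shows that $C'/A$ is a shifted $(\ell-\ell')$-period, and $C'$ is the splice of $A$ with it. Induction gives the following.

**Lemma 6.** *An $\ell$-period exists if and only if $d\mid\ell$. If $\ell=\ell_1+\dots+\ell_s$ with each $\ell_i$ a positive multiple of $d$, then every $\ell$-period is simply equivalent to a splice of periods of lengths $\ell_1,\dots,\ell_s$.*

**Proof of Theorem 1(a) and of minimality in Theorem 3.** Let $C$ have $H_0=\mathbb Z$ and $H_j=0$ for $0<j<n$. For $j\le n$, the reduced $j$-cycles have $\mathbb Z$-rank $|G|\mu_j-(-1)^j$. So $\mu_j\ge0$, and equality forces $j$ to be odd and the cycles to have rank one.

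In that case $G$ acts trivially on the cycles, by the trace formula. Then $C_{\le j}$ is a period, so $d\mid j+1$. Thus $\mu_j\geq1$ unless $d\mid j+1$, and $c_j=\mu_j+\mu_{j-1}\ge\kappa_j$. ∎

## 4. Reducing the ranks

In this section $G$ is as in Theorem 2. The local-to-global method follows Swan [S3].

**Lemma 7.** *For every simple $\mathbb F_pG$-module $S$ and every $j\geq 0$,*
$$\nu_j(S):=\sum_{i=0}^j(-1)^{j-i}\dim H^i(G;S)\le\dim S.$$

*Proof.* Extending scalars keeps $S$ semisimple, so it suffices to treat simple modules over $k=\overline{\mathbb F}_p$. Then $\dim H^i(G;S)$ is the multiplicity of the projective cover of $S$ in the term $P_i$ of the minimal projective resolution of $k$. The case $p\nmid|G|$ is clear.

Suppose the Sylow $p$-subgroups are cyclic and nontrivial. By Green [Gr], $P_0,P_1,\dots$ are the indecomposable projectives labelling the successive edges of a walk around the Brauer tree of the principal block. Between two consecutive traversals of an edge lies a closed walk in a tree, which has even length. So consecutive traversals occur at times of opposite parity, and $|\nu_j(S)|\le1$.

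Otherwise $p=2$ and the Sylow subgroups are generalized quaternion. The 2-period is then 4 [S2], so the resolution repeats
$$0\to k\to P_3\to P_2\to P_1\to P_0\to k\to0.$$
The projectives $P_0\oplus P_2$ and $P_1\oplus P_3$ have the same composition factors, so they are isomorphic. Hence $\nu_3=0$ and $\nu_{j+4}=\nu_j$. Since $P_3$ is the injective hull of $k$, we have $P_3\cong P_0$, so $\nu_2=\nu_0\le1$. Finally, $\nu_1=\dim Z^1(G;S)-\dim S\le\dim S$, because $G$ has two generators. ∎

Let $I$ be the augmentation ideal. Call a maximal two-sided ideal $\mathfrak m$ of $\Lambda$ *ordinary* if $I\not\subset\mathfrak m$. For a submodule $L\subset\Lambda^b$, let $L(\mathfrak m)$ be its image in $(\Lambda/\mathfrak m)^b$. A vector is *unimodular* if some linear form $\Lambda^b\to\Lambda$ sends it to $1$. The next lemma is a variant of the usual Serre–Bass argument.

**Lemma 8.** *Fix a prime $q\nmid|G|$. Suppose that $L(\mathfrak m)$ contains a free $\Lambda/\mathfrak m$-module of rank 1 for every $\mathfrak m$, and one of rank 2 for every ordinary $\mathfrak m\ni q$. Then $L$ contains a unimodular vector.*

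*Proof.* Call a $k$-tuple of vectors *free at $\mathfrak m$* if its image is linearly independent over the finite simple ring $\Lambda/\mathfrak m$. Equivalently, the cokernel $E$ of the evaluation map $\operatorname{Hom}(\Lambda^b,\Lambda)\to\Lambda^k$ satisfies $E=E\mathfrak m$. A vector that is free at every $\mathfrak m$ is therefore unimodular. We use two facts.

(i) *A tuple that is free at all ordinary $\mathfrak m\ni q$ is free at all but finitely many ordinary ideals.* Let $\Sigma=\sum_{g\in G}g$. Every ordinary ideal contains $\Sigma$, since $\Sigma I=0$. Every maximal ideal containing $q$ and $\Sigma$ is ordinary. So the finitely generated abelian group $E/E\Sigma$ vanishes modulo $q$ and is finite, which proves (i).

(ii) *For any finite set of ordinary ideals, $IL\to\prod L(\mathfrak m)$ is onto.* This is the Chinese remainder theorem.

The hypothesis at the ideals $(p,I)$ says that the augmentation of $L$ is contained in no $p\mathbb Z^b$. By the theory of elementary divisors, some $v_0\in L$ has primitive augmentation. Every element of $v_0+IL$ is then free at all non-ordinary ideals.

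By (ii), choose $v\in v_0+IL$ whose image at each ordinary $\mathfrak m\ni q$ is the first member of a free pair in $L(\mathfrak m)$. By (i), the set $T$ of ideals at which $v$ is not free is finite.

By (ii) again, choose $v'\in IL$ such that $(v,v')$ is free at every ordinary $\mathfrak m\ni q$ and $v+v'$ is free at every $\mathfrak m\in T$. Let $T'$ be the finite set of ordinary ideals at which $(v,v')$ is not free.

Choose $\lambda\in\Lambda$ congruent to $1$ at the ideals of $T$ and to $0$ at those of $T'\setminus T$. Then $v+\lambda v'$ is free everywhere. ∎

Let $P=(\Lambda^2\to\Lambda^2\to\Lambda)$ be the chain complex of the universal cover of a presentation complex given by Theorem 2. For an $\ell$-period $C$, let $C^\dagger_j=\operatorname{Hom}(C_{\ell-1-j},\Lambda)$, made into a left module by $g\mapsto g^{-1}$. Then $C^\dagger$ is again an $\ell$-period.

**Proposition 9.** *Let $k,k'\in\{0,2\}$ and $\ell\ge k+k'+4$. Every $\ell$-period $C$ is simply equivalent to an $\ell$-period $E$ of ranks $1,2,\dots,2,1$ with $E_{\le k}=P_{\le k}$ and $E^\dagger_{\le k'}=P_{\le k'}$.*

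*Proof.* Apply Lemma 5 to a map $P_{\le k}\to C$ compatible with the augmentations. Then apply it to a similar map from $P_{\le k'}$ to the dual. The second step does not affect degrees $\le \ell-k'-4$, so both ends now have the required form.

Since $\mu_{\ell-1}=0$, we have $\mu_j=1$ for $0\le j\le k$ and for $\ell-2-k'\le j\le\ell-2$. It remains to arrange $\mu_j=1$ for $k<j<\ell-2-k'$.

Adding or removing a summand $\Lambda\xrightarrow1\Lambda$ in degrees $j+1,j$ changes $\mu_j$ by one. It changes neither the other $\mu_i$ nor the two ends. By adding such summands, first arrange that $\mu_j\ge1$ for all $0\le j\le\ell-2$.

Now suppose $\mu_j\ge2$. Then $c_j,c_{j+1}\ge3$. For a simple $\mathbb F_pG$-module $S$, the coboundary
$$\operatorname{Hom}(C_j,S)\to\operatorname{Hom}(C_{j+1},S)$$
has rank $\mu_j\dim S-\nu_j(S)$. This is at least $\dim S$ by Lemma 7. If $S$ is nontrivial and $p\nmid|G|$, then $\nu_j(S)=0$ and the rank is at least $2\dim S$.

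Put $L=\partial C_{j+1}$ and $\mathfrak m=\operatorname{Ann}S$. The rank above equals $\dim\operatorname{Hom}(L(\mathfrak m),S)$. So it is at least $t\dim S$ exactly when $L(\mathfrak m)$ contains a free module of rank $t$. Lemma 8 therefore gives $z\in C_{j+1}$ with $\partial z$ unimodular. Then $z$ is unimodular too.

Since $\Lambda$ has stable rank at most 2, the group generated by elementary matrices is transitive on unimodular vectors of length at least 3 [Ba]. After elementary changes of basis, $z$ and $\partial z$ are thus basis vectors. Subtract multiples of $z$ from the other basis vectors of $C_{j+1}$ so that their boundaries have no $\partial z$-component. Then $\Lambda z\to\Lambda\,\partial z$ is an elementary direct summand. Remove it and repeat. ∎

**Proof of Theorem 3.** The cyclic case is classical. Otherwise $d\ge4$. Apply Proposition 9 to a $d$-period with $k=k'=0$, and splice infinitely many copies of the result. Minimality was proved in §3. ∎

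## 5. Proof of Theorem 1(b) and (c)

Recall that a Morse–Bott function can be perturbed using Morse functions on its critical manifolds. A critical point of index $j$ on a critical manifold of index $\lambda$ then gives a critical point of index $j+\lambda$.

### 5.1. Groups acting freely and linearly on $S^3$

Here $d=2$ or $4$. All irreducible fixed-point-free real representations of a given group have the same dimension [Wo, §§7.2–7.4]. Hence $\mathbb R^{n+1}=V_0\oplus\dots\oplus V_s$, with each $V_i$ invariant and of dimension $d$.

The function $\sum_i i\,|v_i|^2$ on $M$ is Morse–Bott. Its critical manifolds are the $S(V_i)/G$, of index $id$. If $d=2$ they are circles. If $d=4$ they have genus two Heegaard splittings, and hence Morse functions with critical point numbers $1,2,2,1$. Perturbing proves (b).

For all other groups, $n\geq5$, and either $d\ge6$ or $G$ is exceptional.

### 5.2. Dimensions $n\ge7$

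Use Lemma 6 to cut the chain complex of the universal cover of $M$ into periods, as follows.

- If $d\ge6$, use periods of length $d$.
- If $G$ is exceptional and $n+1\ge16$, use lengths $8,4,\dots,4,8$.
- If $G$ is exceptional and $n+1\in\{8,12\}$, use a single period.

Apply Proposition 9 to each period, with $k=2$ for the first, $k'=2$ for the last, and all other values $0$. The resulting splice $E$ lies in the simple homotopy type of $M$ and has the ranks claimed in Theorem 1. It also satisfies $E_{\le2}=P=E^\dagger_{\le2}$.

We realize these ranks by handles, using the standard moves from the proof of the s-cobordism theorem [Ke]; compare [Sh].

*The two ends.* Embed two disjoint copies of the presentation complex in $M$, each inducing the given isomorphism on $\pi_1$. Thicken them to handlebodies $N_0,N_1$ with handle numbers $1,2,2$, and let $W$ be the closure of their complement.

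By general position, $W$ and both its boundary components have fundamental group $G$, and $\pi_2W=\pi_2M=0$. So both pairs $(W,\partial N_i)$ are 2-connected. Handle trading [Wa] removes the handles of $W$ of index $j\le2$ at the cost of handles of index $j+2$. Do this from both sides. Since $n-4\ge3$, we obtain a decomposition of $W$ with all indices in $[3,n-3]$.

The resulting handle complex $C$ of $M$ satisfies $C_{\le2}=P=C^\dagger_{\le2}$, and there is a simple equivalence $f:C\to E$. Since $E$ is exact in degrees 1 and 2, a chain homotopy affecting only degrees $\le3$ makes $f=\pm\mathrm{id}$ in degrees $\le2$. Dually, we may arrange $f=\pm\mathrm{id}$ in degrees $\ge n-2$. By additivity of torsion, $f$ induces a simple equivalence $C^\circ\to E^\circ$ between the parts in degrees $[3,n-3]$. Here $C^\circ$ is the handle complex of $W$.

*The middle.* All elementary complexes below lie in degrees $[3,n-3]$. As $f$ is onto on $H_3(E^\circ)$, it extends to a surjection $C^\circ\oplus T\to E^\circ$ with $T$ elementary. The kernel $T'$ is contractible and has stably free terms. After enlarging $T$, we may therefore base $T'$ so that it is elementary. The surjection splits, giving a chain isomorphism
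$$\varphi:C^\circ\oplus T\to E^\circ\oplus T',\qquad \sum_j(-1)^j[\varphi_j]=0\ \text{ in } \operatorname{Wh}(G).$$

For $j=3,\dots,n-4$ in turn, add to both sides an elementary complex in degrees $j+1,j$, on which $\varphi$ acts in both degrees by the matrix $\varphi_j^{-1}$. This makes every $[\varphi_j]$ zero. After one more stabilization, each $\varphi_j$ is a product of elementary matrices and diagonal matrices with entries in $\pm G$.

Realize $T$ by introducing cancelling pairs of handles. Realize the $\varphi_j$ by handle slides and by changing lifts and orientations. Then cancel the pairs in $T'$ by the Whitney trick. It applies because the relevant level sets have fundamental group $G$, and the attaching and belt spheres have dimension at least 3.

The remaining handles of $M$ are counted by the ranks of $E$, as required.

### 5.3. Dimension five

Here the Whitney trick is unavailable, so we exhibit a cancellation directly.

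Let $n=5$ with $G$ noncyclic. Then $d=6$ and $G$ has type I. By [Wo, §§5.5, 7.4], $G$ acts on $\mathbb C^3$ with $A=\operatorname{diag}(\zeta,\zeta^\rho,\zeta^{\rho^2})$, where $\zeta$ is a primitive $m$-th root of unity, and with $B$ permuting the three axes cyclically. The diagonal subgroup $D=\langle A,B^3\rangle$ has index 3. Since $B^3$ is scalar and $\gcd(\rho-1,m)=1$,
$$\text{an element of $D$ whose first two diagonal entries agree is scalar.}\tag{3}$$

The function $\Phi=-\sum|z_i|^4$ on $M$ is Morse–Bott, with three critical manifolds:

- a circle of index 0, where only one coordinate is nonzero;
- a torus $T=(S^1)^2/D$ of index 1, where $|z_0|=|z_1|$ and $z_2=0$;
- a 3-manifold $Y=(S^1)^3/G$ of index 2, where $|z_0|=|z_1|=|z_2|$.

Let $\widetilde Y=(S^1)^3/D$. Let $\pi_Y:\widetilde Y\to Y$ be the triple covering, and let $\pi_T:\widetilde Y\to T$ forget the last coordinate.

*A Morse function on $Y$.* The scalar action makes $\widetilde Y$ a circle bundle over a torus. The group $G/D$ acts on this torus as a rotation of order 3. Hence $Y$ is Seifert fibred over $S^2(3,3,3)$. Let $\gamma$ be an exceptional fibre. Its preimage $\widetilde\gamma\subset\widetilde Y$ is a single scalar orbit.

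In a vertical genus two Heegaard splitting of $Y$, one handlebody is a neighbourhood of two exceptional fibres joined by an arc [BZ]. So $Y$ has a Morse function with critical point numbers $1,2,2,1$ for which $\gamma$ is the union of the minimum $y_0$ and the descending manifold of a point $y$ of index 1.

*A Morse function on $T$.* By (3), $\pi_T$ embeds $\widetilde\gamma$ as an essential simple closed curve. Choose a Morse function on $T$ with numbers $1,2,1$ and a saddle $\theta$ with the following property. The closure of the ascending manifold of $\theta$, a circle through the maximum, meets $\pi_T\widetilde\gamma$ transversally in exactly one point. Arrange that this point is neither the maximum nor in $\pi_T\pi_Y^{-1}(y_0)$.

*Cancellation.* Perturb $\Phi$ using these functions and a function with two critical points on the circle. The critical point numbers are $1,2,3,3,2,1$. Now $y$ has index 3 and $\theta$ has index 2.

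Near each critical manifold, use the projection given by the arguments of the coordinates that are nonzero on it, and a cut-off function depending only on the moduli $|z_i|$. As descending vector field take $-\nabla\Phi$ plus cut-off lifts of the descending fields on the critical manifolds, choosing lifts that preserve the moduli.

The point $(|z_0|^2,|z_1|^2,|z_2|^2)$ then moves in the standard triangle exactly as it does under $-\nabla\Phi$. Along a flow line from $Y$ to $T$ it follows a median, from the barycentre to the midpoint of an edge. Such a line crosses the copy of $\widetilde Y$ lying over a fixed point of the median outside the supports of the cut-offs. Before the crossing, its projection to $Y$ follows the flow on $Y$. After the crossing, its projection to $T$ follows the flow on $T$.

Flow lines from a critical point $p\in Y$ to a critical point $p'\in T$ therefore correspond to the points of
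$$\pi_Y^{-1}(\text{descending manifold of }p)\ \cap\ \pi_T^{-1}(\text{ascending manifold of }p').$$
They are transverse whenever this intersection is transverse in $\widetilde Y$.

By our choices there is exactly one flow line from $y$ to $\theta$, it is transverse, and there is no broken flow line between these points. This persists under a small perturbation to a Morse–Smale field. By rearrangement and the first cancellation theorem [M2, §§4–5], $y$ and $\theta$ cancel. The remaining critical point numbers are $1,2,2,2,2,1$, which completes the proof of Theorem 1. ∎
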